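# Boundary conditions for optimal stopping in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zervos, Rodosthenous, Lon and Bernhardt characterised the value function of an optimal stopping problem for a one-dimensional SDE with generalised drift. It is the unique solution of a variational inequality that satisfies two boundary conditions involving only the data. We prove such a necessary and sufficient characterisation for general strong Markov processes, with Borel rewards, discounting of either sign, and no growth or uniform integrability hypothesis. For diffusions with distributional drift in $\mathbb R^d$, the result concerns the variational inequality in the sense of distributions. We also classify all solutions, determine exactly which families of boundary conditions identify the value function, and decide when an optimal stopping time exists.

## 1. Known results and what is new

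Consider
$$v(x)=\sup_\tau \mathbb E_x\Big[e^{-\int_0^\tau r(X_s)ds}f(X_\tau)1_{\{\tau<\infty\}}\Big].$$
In [1], $X$ solves an SDE with generalised drift on an interval $(\alpha,\beta)$, $r\ge r_0>0$, and $f\ge0$ is upper semicontinuous (usc). Let $\varphi,\psi$ be the decreasing and increasing fundamental solutions. For inaccessible endpoints, the main theorem of [1] says the following.

- (I) $v$ is finite if and only if the two upper limits in (1.1) are finite.
- (II), (III) In that case, $v$ is the unique solution $w$ of the variational inequality with
$$\lim_{y\downarrow\alpha}\frac w\varphi=\limsup_{y\downarrow\alpha}\frac f\varphi,\qquad \lim_{y\uparrow\beta}\frac w\psi=\limsup_{y\uparrow\beta}\frac f\psi. \tag{1.1}$$
- (IV) If both upper limits vanish, the entrance time of $\{v=f\}$ is optimal.

This extends Lamberton and Zervos [2]. General one-dimensional diffusions with nonnegative discounting are treated through concave majorants by Dayanik and Karatzas [3], Dayanik [4] and Çetin [5]. Çetin includes a necessary and sufficient condition for optimality of the entrance time.

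Beyond dimension one, the verification theorems known to me need additional hypotheses.

- The classical uniqueness criteria for the Wald–Bellman equation assume a bounded reward (Grigelionis [6]) or an integrable supremum of the discounted reward [7, Chapter I].
- Christensen, Crocce, Mordecki and Salminen [8] assume that the reward is a Green potential.
- The transversality condition $e^{-rT}\mathbb E_xw(X_T)\to0$, used for example in [9], need not hold for $v$ itself.

To my knowledge, the following results are new.

1. Parts (II) and (III) hold for general strong Markov processes, once (1.1) is imposed along the Doob transform of *every* nonnegative harmonic function. Moreover, all solutions are classified (Theorem 1).
2. The same holds for the distributional variational inequality in any dimension, with measurable coefficients and a discount rate of either sign. Part (IV) becomes a necessary and sufficient condition (Theorem 2).
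3. The formulation is sharp. Testing only minimal harmonic functions, as (1.1) does, works if and only if the minimal Martin boundary is countable. In general, no criterion in terms of the boundary limits can replace (I) (Theorem 4).

Corollary 3 recovers the theorem of [1] and extends it to sign-changing discount measures.

Harmonic functions and changes of measure were used in optimal stopping by Salminen [10] and by Beibel and Lerche [11]. The three preparatory lemmas in Section 3 are classical in substance.

## 2. Statements

### 2.1 General Markov processes

Let $E$ be a Polish space. Let $D_n$ be open sets with $\overline D_n\subset D_{n+1}$ and $\bigcup D_n=E$; typically they are relatively compact. Let $\Omega$ be the set of paths that are càdlàg in $E$ on $[0,\zeta)$, where $0<\zeta\le\infty$, and equal a cemetery state afterwards. Write $X$ for the coordinate process, $(\mathcal F_t)$ for its raw filtration and $\theta_t$ for the shifts. Stopping times refer to $(\mathcal F_{t+})$.

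We assume that $(\mathbb P_x)_{x\in E}$ is a Borel family with $\mathbb P_x(X_0=x)=1$, and that it is strong Markov for $(\mathcal F_{t+})$. The discount factor $M$ is a $(0,\infty)$-valued $(\mathcal F_t)$-progressive process. Almost surely, $M_0=1$ and $M_{s+t}=M_s\cdot M_t\circ\theta_s$ for all $s+t<\zeta$. We do not assume $M\le1$.

Put
$$T_n=\inf\{t\ge0: X_t\notin D_n\text{ or }X_{t-}\notin D_n\},\qquad X_{0-}=X_0.$$
These are $(\mathcal F_t)$-stopping times, and $T_n\uparrow\zeta$. For $m>n$ we have $T_m=T_n+T_m\circ\theta_{T_n}$ on $\{T_n<\zeta\}$. Write
$$u[\tau]=M_\tau u(X_\tau)1_{\{\tau<\zeta\}},\qquad \Pi_nu(x)=\mathbb E_xu[T_n],\qquad Vu(x)=\sup_\tau\mathbb E_xu[\tau].$$

Fix a Borel reward $f:E\to[0,\infty)$ and let $v=Vf$. A **solution** is a universally measurable $w:E\to[0,\infty)$ that satisfies the local Bellman equations
$$w(x)=\sup_\tau\mathbb E_x\big[f[\tau]1_{\{\tau<T_n\}}+w[T_n]1_{\{\tau\ge T_n\}}\big]\qquad\text{for all }x,n. \tag{2.1}$$

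Let $\mathcal S$ be the cone of finite, universally measurable $u\ge0$ with $\Pi_nu\le u$ for all $n$. It contains every solution, as we see by taking $\tau=\infty$. Let $\mathcal H\subset\mathcal S$ be the cone of **harmonic** functions, those with $\Pi_nh=h$ for all $n$.

For $u\in\mathcal S$ and $m>n$ we have $\Pi_mu=\Pi_n\Pi_mu\le\Pi_nu$. So the **trace**
$$\operatorname{Tr}u=\lim_n\Pi_nu$$
exists. By dominated convergence it is harmonic, and it is the greatest harmonic minorant of $u$. For $g,h\in\mathcal H$, write $g\perp h$ if $\operatorname{Tr}(g\wedge h)=0$. This means that no nonzero harmonic function lies below both.

For $h\in\mathcal H$ and $h(x)>0$, let $\mathbb P_x^h$ be the Doob transform, whose density on $\mathcal F_{T_n}$ is $h[T_n]/h(x)$. We say that $w$ **passes the test $h$** if
$$\lim_{n\to\infty}\frac wh(X_{T_n})=\limsup_{t\uparrow\zeta}\frac fh(X_t)\qquad\mathbb P^h_x\text{-a.s., whenever }h(x)>0. \tag{2.2}$$
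Like (1.1), this condition involves only $w$ and the data.

**Theorem 1.** A solution exists if and only if $v$ is finite everywhere. Suppose that it is, and put $h_f=\operatorname{Tr}v$.

**(a) All solutions.** The least solution is $v$. The map $w\mapsto\operatorname{Tr}w$ is an order isomorphism from the set of solutions onto $\{h\in\mathcal H:h\ge h_f\}$, with inverse
$$h\mapsto h+V\big((f-h)^+\big).$$
Every solution satisfies $0\le w-v\le\operatorname{Tr}w-h_f$.

**(b) Necessity.** The function $v$ passes every test. Moreover, $h_f$ is the largest $h\in\mathcal H$ such that $\limsup_{t\uparrow\zeta}(f/h)(X_t)\ge1$ almost surely under every $\mathbb P^h_x$.

**(c) Sufficiency.** A solution $w$ passes the test $h$ if and only if $(\operatorname{Tr}w-h_f)\perp h$. The only solution that passes every test is $v$. If $\operatorname{Tr}w\le C(h_1+\dots+h_j)$ with $h_i\in\mathcal H$, then $w=v$ as soon as $w$ passes the tests $h_1,\dots,h_j$.

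**(d) Which tests are needed.** Let $\mathcal T\subset\mathcal H$. Then $v$ is the only solution passing all tests in $\mathcal T$ if and only if no nonzero $g\in\mathcal H$ satisfies $g\perp h$ for all $h\in\mathcal T$.

**(e) Optimal times.** A stopping time $\tau$ is optimal at $x$ if and only if both of the following hold:

- it attains the supremum in (2.1) for $w=v$ and every $n$;
- either $h_f(x)=0$ or $\mathbb P^{h_f}_x(\tau<\zeta)=1$.

Part (e) is an analogue, for unbounded rewards, of the "thrifty and equalizing" criterion of Dubins and Savage [12].

### 2.2 Diffusions with generalised drift

We consider two classes. In both, the $D_n$ are relatively compact domains, and $\zeta$ is the time at which $X$ has left all of them.

**Class A.** Here $X$ is any regular diffusion on $E=(\alpha,\beta)$, with scale function $p$ and no killing inside $E$. The reward is Borel. The discount factor is
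$$M_t=\exp\Big(-\int L_t^{p(z)}\,\kappa(dz)\Big),$$
where $L$ is the local time of $p(X)$, defined pathwise through occupation times, and $\kappa$ is any signed Radon measure. For differences of $p$-convex functions put
$$\mathcal Lu=\tfrac12\,d\Big(\frac{du}{dp}\Big)-u\kappa.$$
The setting of [1] corresponds to $\kappa(dx)=r\,dx/(\sigma^2p'_-)$.

**Class B.** Here $E\subset\mathbb R^d$ is any domain, and the reward is continuous. The coefficients $a,b,r$ and $\rho>0$ are Borel. The functions $a,b,r,\rho,1/\rho$ are locally bounded, and the matrix $a$ is symmetric and locally uniformly positive definite. The process $X$ is the minimal diffusion generated by $\rho^{-1}(\frac12\operatorname{div}(a\nabla)+b\cdot\nabla)$, and $M_t=\exp(-\int_0^tr(X_s)ds)$. Formally,
$$dX=(a/\rho)^{1/2}\,dW+\rho^{-1}\big(b+\tfrac12\operatorname{div}a\big)\,dt,$$
where $\operatorname{div}a$ is only a distribution. For instance, $a=\rho I$ with piecewise constant $\rho$ gives Brownian motion skewed across interfaces. For $u\in C(E)\cap H^1_{\rm loc}(E)$ put
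$$\mathcal Lu=\tfrac12\operatorname{div}(a\nabla u)+b\cdot\nabla u-\rho ru.$$

In either class, a **supersolution** is a function $u\ge0$ of the stated regularity with $\mathcal Lu\le0$. Let $\bar f$ be the usc envelope of $f$. The variational inequality is
$$w\text{ is a supersolution},\qquad w\ge\bar f,\qquad\mathcal Lw=0\ \text{ on }\{w>\bar f\}. \tag{VI}$$

**Theorem 2.** In Classes A and B, either $v\equiv\infty$ or $v$ is finite. The cone $\mathcal H$ consists of the nonnegative solutions of $\mathcal Lh=0$. The solutions of (VI) are exactly the solutions of (2.1). Thus Theorem 1 holds for (VI), and the limit on the left of (2.2) may be taken as $t\uparrow\zeta$.

Suppose that $v$ is finite and $f$ is usc. Let $\tau_*=\inf\{t\geq 0:v(X_t)=f(X_t)\}$. Then
$$v(x)-\mathbb E_xf[\tau_*]=h_f(x)\,\mathbb P_x^{h_f}(\tau_*\ge\zeta), \tag{2.3}$$
where the right side is $0$ if $h_f=0$. An optimal stopping time at $x$ exists if and only if this quantity vanishes.

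**Corollary 3.** In Class A with $f\not\equiv0$, exactly one of the following holds.

1. $\mathcal H=\{0\}$, and $v\equiv\infty$.
2. $\mathcal H=\mathbb R_+k$ with $k>0$, and $v=k\sup(f/k)$.
3. $\mathcal H=\mathbb R_+\varphi+\mathbb R_+\psi$, where $\psi/\varphi$ increases from $0$ to $\infty$. Then $v$ is finite if and only if $f/(\varphi+\psi)$ is bounded.

In case 3 with $v$ finite, put $\ell_\alpha=\limsup_\alpha f/\varphi$ and $\ell_\beta=\limsup_\beta f/\psi$. The map
$$w\mapsto\Big(\lim_\alpha w/\varphi,\ \lim_\beta w/\psi\Big)$$
is a bijection from the solutions of (VI) onto $[\ell_\alpha,\infty)\times[\ell_\beta,\infty)$, and it sends $v$ to $(\ell_\alpha,\ell_\beta)$. For usc $f$, an optimal time at $x$ exists if and only if $\{v=f\}$ meets $(\alpha,x]$ when $\ell_\alpha>0$, and meets $[x,\beta)$ when $\ell_\beta>0$.

For $\kappa\ge0$, this corollary can also be obtained from [3–5].

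In Class B, let $\Delta$ be the minimal Martin boundary, that is, the set of extreme points of $\{h\in\mathcal H:h(x_0)=1\}$ for a fixed $x_0$.

**Theorem 4.**

**(a)** In Class B, let $v$ be finite. The tests $h\in\Delta$ identify $v$ among the solutions of (VI) if and only if $\Delta$ is at most countable. If $\Delta$ is uncountable, adding countably many further tests is still insufficient.

**(b)** For undiscounted Brownian motion in $\mathbb R^3$, there is a continuous $f$ with $v\equiv\infty$ for which the right side of (2.2) vanishes for every $h$.

For example, Brownian motion in $\mathbb R^d$ with $r=\frac12$ has $\Delta=\{e^{\theta\cdot x}:|\theta|=1\}$; see [8]. So for $d\ge2$ the literal analogue of (III) fails for *every* continuous reward with finite value.

## 3. Three lemmas

A stopping time of an augmented filtration is almost surely equal to an $(\mathcal F_{t+})$-stopping time. A universally measurable function has a Borel version under any finite collection of laws. We make these replacements without comment.

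We use the optional section theorem [13, IV.84]: an optional set contains the graph of a stopping time that is finite on all but an arbitrarily small part of the projection of the set.

Call $g$ *nearly Borel* if, for each initial law, there are Borel functions $g'\le g\le g''$ with $g'(X)$ and $g''(X)$ indistinguishable.

The first lemma is the dynamic programming principle; compare [14, 15].

**Lemma 5.** Let $g\ge0$ be nearly Borel and let $u=Vg$. Then $u$ is universally measurable. For every stopping time $T$ and $\Lambda\in\mathcal F_{T+}$,
$$\mathbb E_x\big[u[T];\Lambda\big]=\sup_{\tau\ge T}\mathbb E_x\big[g[\tau];\Lambda\big]. \tag{3.1}$$
In particular, $\mathbb E_xu[T]\le u(x)$, and $u$ satisfies (2.1) with reward $g$.

*Proof.* First let $g$ be Borel. Choose countable algebras generating $\mathcal F_q$, for $q\in\mathbb Q_+$. Enumerate as $\sigma_1,\sigma_2,\dots$ the stopping times $\min\{q_i:\omega\in\Lambda_i\}$ built from finitely many rationals $q_i$ and events $\Lambda_i$ of the corresponding algebras. For $\pi\in\mathbb N^{\mathbb N}$ let $\tau_\pi=\liminf_j\sigma_{\pi(j)}$.

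Every stopping time is a limit in $\mathbb P_x$-probability of times $\sigma_i$, so it equals some $\tau_\pi$ almost surely. Hence $u(y)=\sup_\pi\mathbb E_yg[\tau_\pi]$, and the expectation is jointly Borel in $(y,\pi)$. By the projection and Jankov–von Neumann selection theorems [16, Propositions 7.47 and 7.50], $u$ is universally measurable. Moreover, there are universally measurable maps $\pi_j$ with $\mathbb E_yg[\tau_{\pi_j(y)}]\to u(y)$ for all $y$.

Apply the strong Markov property and Fatou's lemma to the times $T+\tau_{\pi_j(X_T)}\circ\theta_T$. This gives "$\le$" in (3.1).

Conversely, let $\tau\ge T$. On $\{T<\zeta\}$, let $\omega\otimes\omega'$ be the path that follows $\omega$ before $T(\omega)$ and then follows $\omega'$. Put
$$\sigma(\omega,\omega')=\big(\tau(\omega\otimes\omega')-T(\omega)\big)^+.$$
This is $\mathcal F_{T+}\otimes\mathcal F_\infty$-measurable, is a stopping time in $\omega'$, and satisfies $\tau=T+\sigma(\omega,\theta_T\omega)$. The strong Markov property gives $\mathbb E_x[g[\tau]\mid\mathcal F_{T+}]\le u[T]$, which proves "$\ge$".

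For nearly Borel $g$, sandwich $u$ between $Vg'$ and $Vg''$. Finally, (2.1) follows from (3.1) with $T=T_n$ and $\Lambda=\{\tau\ge T_n\}$. ∎

The next two lemmas are versions of Doob's $h$-transform and of the Fatou–Naïm–Doob theorem [17].

**Lemma 6.** Let $h\in\mathcal H$. Then $h$ is nearly Borel, and $h(x)=\mathbb E_xh[\tau\wedge T_n]$ for all $\tau$ and $n$.

If $h(x)>0$, the law $\mathbb P_x^h$ exists. Under it, almost surely, $T_n<\zeta$ for all $n$ and $h(X)>0$ on $[0,\zeta)$. For $u\ge0$ and $\Lambda\in\mathcal F_{\tau+}$,
$$h(x)\,\mathbb E_x^h\Big[\frac uh(X_\tau);\Lambda,\ \tau<\zeta\Big]=\mathbb E_x\big[u[\tau];\Lambda,\ h(X_\tau)>0\big]. \tag{3.2}$$

*Proof.* On $\{\tau<T_n\}$, the strong Markov property gives
$$\mathbb E_x\big[h[T_n]\mid\mathcal F_{\tau+}\big]=h[\tau]. \tag{3.3}$$
This proves the mean value identity.

Given an initial law, choose Borel $h_n'\le h\le h_n''$ that agree almost surely at $X_{T_n}$. The Borel functions $\sup_n\Pi_nh_n'$ and $\inf_n\Pi_nh_n''$ enclose $h$. By the strong Markov property, they agree almost surely at $X_\tau$ on $\{\tau<\zeta\}$, for every $\tau$. By the section theorem, $h$ is nearly Borel.

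For $h(y)>0$, consider the law of the path stopped at $T_n$ under the probability $(h[T_n]/h(y))\cdot\mathbb P_y$. Its endpoint lies in $\{h>0\}$. Using the Ionescu-Tulcea theorem, sample such pieces successively for $n=1,2,\dots$, each starting at the preceding endpoint. Concatenate them, and let the lifetime be the sum of their durations.

By the strong Markov property and the multiplicativity of $M$, the resulting law has density $h[T_n]/h(x)$ on $\mathcal F_{T_n}$. It is unique because the $\mathcal F_{T_n}$ generate $\mathcal F_\infty$.

Apply (3.3) on $\Lambda\cap\{\tau<T_n\}\in\mathcal F_{T_n}$ and let $n\to\infty$. This gives
$$h(x)\,\mathbb P_x^h(\Lambda,\ \tau<\zeta)=\mathbb E_x[h[\tau];\Lambda].$$
Formula (3.2) follows. Positivity of $h(X)$ follows by the section theorem. ∎

**Lemma 7.** Let $u\in\mathcal S$, $g,h\in\mathcal H$ and $h(x)>0$. Under $\mathbb P_x^h$, the limit
$$\langle u/h\rangle=\lim_n\,(u/h)(X_{T_n})$$
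exists almost surely, is integrable, and equals $\langle\operatorname{Tr}u/h\rangle$. Moreover,
$$\operatorname{Tr}(g\wedge h)(x)=h(x)\,\mathbb E_x^h\big[1\wedge\langle g/h\rangle\big]. \tag{3.4}$$

*Proof.* By (3.2), $(u/h)(X_{T_n})$ is a nonnegative supermartingale. For $u-\operatorname{Tr}u\in\mathcal S$, the corresponding supermartingale has mean at most $(\Pi_nu-\operatorname{Tr}u)(x)/h(x)$. This tends to $0$, so its limit vanishes. Finally, apply (3.2) to $g\wedge h$ at $T_n$ and use bounded convergence. ∎

## 4. Proof of Theorem 1

If $w$ is a solution, then $w(x)\ge\mathbb E_x[f[\tau];\tau<T_n]$ for all $\tau$ and $n$. Hence $w\ge v$. Conversely, a finite $v$ is a solution by Lemma 5. From now on $v$ is finite.

### Part (a)

For solutions $w,w'$, equation (2.1) gives
$$w-w'\le\Pi_n(w-w')^+. \tag{4.1}$$
Suppose that $\operatorname{Tr}w\le\operatorname{Tr}w'$. Then $(w-w')^+\le w-\operatorname{Tr}w$, so the right side of (4.1) tends to $0$ and $w\le w'$. Thus $\operatorname{Tr}$ is an order embedding of the solutions into $\{h\ge h_f\}$. Taking $w'=v$ in (4.1) gives $w-v\le\operatorname{Tr}w-h_f$.

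Now let $h\ge h_f$ be harmonic. Put $g=(f-h)^+$ and $u=Vg\le v$. By Lemma 6, the right side of (2.1) for $w=h+u$ is
$$h(x)+\sup_\tau\mathbb E_x\big[(f-h)[\tau]1_{\{\tau<T_n\}}+u[T_n]1_{\{\tau\ge T_n\}}\big].$$
The supremum is unchanged if $f-h$ is replaced by $g$, because we may reset $\tau$ to $\infty$ on $\{f(X_\tau)<h(X_\tau)\}$. By Lemma 5 it equals $u(x)$. So $h+u$ is a solution.

Let $z=v-h_f$. Then $z\ge g$, and $\mathbb E_xz[\tau\wedge T_n]\le z(x)$ by Lemmas 5 and 6. Hence $u\le z$. Since $\Pi_nz\to0$, we get $\operatorname{Tr}(h+u)=h$.

### Part (b)

Fix $h$ and $x$ with $h(x)>0$. Write
$$Q=\mathbb P^h_x,\qquad W_n=\frac vh(X_{T_n}),\qquad W=\lim_nW_n,\qquad Z=\limsup_{t\uparrow\zeta}\frac fh(X_t).$$

*Step 1: $Z\le W$.* Fix $c,\varepsilon>0$ and $n$. The projection of the optional set $\{T_n\le t<\zeta,\ (f/h)(X_t)>c\}$ contains $\{Z>c\}$. So there is $\tau\ge T_n$ such that $(f/h)(X_\tau)>c$ holds $Q$-almost surely on $\{\tau<\zeta\}$, and $Q(Z>c,\ \tau\ge\zeta)<\varepsilon$.

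Let $\Lambda\in\mathcal F_{T_n}$ be contained in the $Q$-full event $\{h(X_{T_n})>0\}$. By (3.2) and (3.1),
$$c\,Q(\Lambda,\ \tau<\zeta)\le\frac{\mathbb E_x[f[\tau];\Lambda]}{h(x)}\le\frac{\mathbb E_x[v[T_n];\Lambda]}{h(x)}=\mathbb E_Q[W_n;\Lambda].$$
Letting $\varepsilon\to0$ gives $W_n\ge c\,Q(Z>c\mid\mathcal F_{T_n})$. By Lévy's zero–one law, $W\ge c1_{\{Z>c\}}$. This holds for all rational $c>0$, so $Z\le W$.

*Step 2: $W\le Z$.* Fix $n$. By (3.1), choose $\tau\ge T_n$ with
$$\mathbb E_xf[\tau]\ge\Pi_nv(x)-2^{-n}. \tag{4.2}$$
Put
$$G_n=\frac fh(X_\tau)1_{\{\tau<\zeta\}},\qquad N_n=\mathbb E_Q[W\mid\mathcal F_{\tau+}],$$
$$\Lambda=\{\tau<\zeta,\ h(X_\tau)>0,\ N_n>G_n\}.$$

For $m>n$, consider the following competitor. Stop at $\tau$ on $\Lambda^c\cap\{\tau<T_m\}$. Otherwise wait until $T_m$ and then stop nearly optimally. This rule never stops before $T_n$, so (3.1) gives
$$\mathbb E_x\big[f[\tau];\Lambda^c,\ \tau<T_m\big]+\mathbb E_x\big[v[T_m];\Lambda\cup\{\tau\ge T_m\}\big]\le\Pi_nv(x).$$
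By (3.2), the second term is at least $h(x)\,\mathbb E_Q[W_m;\Lambda\cup\{\tau\ge\zeta\}]$.

Let $m\to\infty$, and use Fatou's lemma, (4.2) and (3.2):
$$h(x)\,\mathbb E_Q\big[W;\Lambda\cup\{\tau\ge\zeta\}\big]\le\mathbb E_x\big[f[\tau];\Lambda\big]+2^{-n}=h(x)\,\mathbb E_Q[G_n;\Lambda]+2^{-n}.$$
By the definition of $\Lambda$, this says that
$$\mathbb E_Q(N_n-G_n)^+\le2^{-n}/h(x).$$

Since $\mathcal F_{T_n}\subset\mathcal F_{\tau+}$, we also have
$$\|W-N_n\|_{L^1(Q)}\le2\,\big\|W-\mathbb E_Q[W\mid\mathcal F_{T_n}]\big\|_{L^1(Q)}\to0.$$
Hence $(W-G_n)^+\to0$ almost surely along a subsequence. Because $\tau\ge T_n$ and $T_n\uparrow\zeta$, we have $\limsup_nG_n\le Z$. Therefore $W\le Z$.

So $v$ passes the test $h$. By Lemma 7,
$$\limsup_{t\uparrow\zeta}\frac fh(X_t)=\langle h_f/h\rangle\qquad\mathbb P_x^h\text{-a.s.} \tag{4.3}$$
By (3.4), this is at least $1$ under every $\mathbb P_x^h$ exactly when $\operatorname{Tr}(h_f\wedge h)=h$, that is, when $h\le h_f$.

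### Parts (c) and (d)

Let $w$ be a solution and put $g=\operatorname{Tr}w-h_f\in\mathcal H$. By Lemma 7 and (4.3), the two sides of (2.2) differ by $\langle g/h\rangle$. By (3.4), $w$ passes the test $h$ if and only if $g\perp h$.

Suppose that $\operatorname{Tr}w\le C\sum_i h_i$, where we may take $C\ge1$, and that $w$ passes each test $h_i$. Then $g\le C\sum_i(g\wedge h_i)$. Taking traces gives $g=0$, so $w=v$. In particular, the single test $h=\operatorname{Tr}w$ forces $w=v$. This proves (c).

By (a), every $g\in\mathcal H$ arises from exactly one solution. This proves (d).

### Part (e)

Let $J_n$ be the expectation in (2.1) for $w=v$ and the given $\tau$. By Lemma 5,
$$\mathbb E_xf[\tau]\le J_n\le v(x).$$
Since $\Pi_n(v-h_f)\to0$, we may replace $v[T_n]$ by $h_f[T_n]$ when computing $\lim J_n$. Thus
$$\lim_nJ_n=\mathbb E_xf[\tau]+h_f(x)\,\mathbb P_x^{h_f}(\tau\ge\zeta), \tag{4.4}$$
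where the last term is $0$ if $h_f(x)=0$. These two relations give (e). ∎

## 5. Proof of Theorem 2

We establish four properties in both classes.

- **(S1)** A supersolution $u$ is either zero or strictly positive. The process $u[t\wedge T_n]$ is a supermartingale. It is a local martingale until $X$ leaves an open set on which $\mathcal Lu=0$. In particular, $u\ge g$ implies $u\ge Vg$.
- **(S2)** If a nonzero supersolution exists, then $\{M_{\tau\wedge T_n}\}_\tau$ is uniformly integrable for each $x$ and $n$.
- **(S3)** Every $h\in\mathcal H$ satisfies $\mathcal Lh=0$.
- **(S4)** For each reward $g$ allowed in the class, $Vg$ is identically infinite or solves (VI) with reward $g$.

In both classes, $T_n<\zeta$ almost surely.

### 5.1 Class A

After a change of coordinate, assume $p(x)=x$. The equation $\mathcal Lk=0$ is a linear Volterra equation. Its solutions form a two-dimensional space, parametrised by the value and right derivative at one point. They depend continuously on a scalar factor multiplying $\kappa$. A nontrivial solution has isolated zeros and changes sign at each.

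On an interval where a solution $k$ is positive, put $ds=k^{-2}dx$. Then
$$\mathcal Lu=\frac1{2k}\,d\Big(\frac{d(u/k)}{ds}\Big). \tag{5.1}$$
So $u\ge0$ is a supersolution exactly when, locally, $u/k$ is concave in $s$. Its zero set is therefore open and closed. The rest of (S1) follows from the Itô–Tanaka formula.

Suppose that $k>0$ on $[c,d]$, and let $T$ be the exit time of $(c,d)$. For small $\varepsilon>0$, the equation with measure $(1+\varepsilon)\kappa$ has a solution $k_\varepsilon>0$ on $[c,d]$. Then $M^{1+\varepsilon}k_\varepsilon(X)$, stopped at $T$, is a positive local martingale. Hence
$$\sup_\tau\mathbb E_xM_{\tau\wedge T}^{1+\varepsilon}<\infty. \tag{5.2}$$
Optional stopping for the solutions $k$ and $ks$ now gives $\mathbb E_xu[T]=q_cu(c)+q_du(d)$ for any $u$, where
$$q_c=\frac{k(x)}{k(c)}\,\frac{s(d)-s(x)}{s(d)-s(c)},\qquad q_d=\frac{k(x)}{k(d)}\,\frac{s(x)-s(c)}{s(d)-s(c)}. \tag{5.3}$$
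By Lemma 6, $h/k$ is locally affine in $s$ for $h\in\mathcal H$. This proves (S3).

For (S2), let $u>0$ be a supersolution. Suppose that a solution $k$ vanishes at $c_0<d_0$ and is positive between them. Fix $x\in(c_0,d_0)$, and let $c\downarrow c_0$ and $d\uparrow d_0$. The identity $k(x)=q_ck(c)+q_dk(d)$ forces $q_c+q_d\to\infty$. This contradicts
$$u(x)\ge(q_c+q_d)\min_{[c_0,d_0]}u.$$

So no nontrivial solution has two zeros. Take normalised solutions that vanish at $c_j\downarrow\alpha$ and are positive to the right of $c_j$. A limit point is a nontrivial nonnegative solution on $E$, hence a positive one. Now (5.2) gives (S2). We have also shown that
$$\text{if a nonzero supersolution exists, then so does a positive solution on }E. \tag{5.4}$$

For (S4), let $u=Vg$ be finite at one point. Every point is hit with positive probability, so $u$ is finite everywhere by Lemma 5. By Lemma 5 and (5.3), $u/k$ is locally concave in $s$. Thus $u$ is a continuous supersolution, and $u\ge\bar g$. By (S1), it is the least supersolution above $g$.

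If $u(x)>\bar g(x)$, replace $u/k$ by its chord over a small interval around $x$. The result is still a supersolution above $g$. By minimality it equals $u$, so $\mathcal Lu=0$ near $x$.

### 5.2 Class B

We use three classical local facts. For the analytic statements see [18]. For the probabilistic ones see [19, 20], combined with localisation and the time change by $\rho$.

- **(F1)** $\sup_{x\in D_n}\mathbb E_xT_n<\infty$.
- **(F2)** The continuous weak solutions of $\mathcal Lu=0$ form a Brelot harmonic space. All sufficiently small balls $B$ are regular, with harmonic measure $H_Bg(x)=\mathbb E_xg[T_B]$, where $T_B$ is the exit time. For $g\ge0$, the function $H_Bg$ is either identically infinite or a solution in $B$.
- **(F3)** Call a lower semicontinuous $u:E\to[0,\infty]$ *hyperharmonic* if $u\ge H_Bu$ in all small balls. A finite continuous $u\ge0$ is hyperharmonic if and only if it is a supersolution. In that case $u[t\wedge T_n]$ has the supermartingale and local martingale properties stated in (S1).

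We also use two standard properties of a connected Brelot space [21]. A nonzero hyperharmonic $u\ge0$ is strictly positive. If $u\not\equiv\infty$, its Poisson modification $u_B$, equal to $H_Bu$ in $B$ and to $u$ elsewhere, is hyperharmonic and solves the equation in $B$.

These facts give (S1). Property (S3) follows from (F2) and Lemma 6.

For (S2), let $u>0$ be a supersolution, let $T=T_n$, and let $|r|\le C$ on $\overline D_n$. By (F1), choose $t$ with $\mathbb P_y(T\le t)\ge\frac12$ on $D_n$. The supermartingale inequality at $t\wedge T$ gives, for $y\in D_n$,
$$\mathbb E_y\big[u[t];t<T\big]\le u(y)-\tfrac12e^{-Ct}\min_{\overline D_n}u\le\gamma\,u(y),$$
where $\gamma<1$ does not depend on $y$. Iterating gives $\mathbb E_y[M_{jt};jt<T]\le C'\gamma^j$. Therefore
$$\sup_{s\le T}M_s\le e^{Ct}\sum_{j\ge0}M_{jt}1_{\{jt<T\}}$$
is integrable, which proves (S2).

For (S4) we use the classical argument for continuity of reduced functions. Assume $g\not\equiv0$. Let $R$ be the infimum of all hyperharmonic majorants of $g$, and let a hat denote the lower semicontinuous envelope.

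Both $u=R$ and, by Lemma 5, $u=Vg$ satisfy $u\ge H_B\hat u$ in small balls. Since $H_B\hat u$ is lower semicontinuous in $B$, the function $\hat u$ is hyperharmonic. It majorises $g$ because $g$ is continuous. Hence $R$ is hyperharmonic and $R\le Vg$.

If $R\equiv\infty$, we are done. Otherwise fix $x_0$ and a positive local solution $k$ with $k(x_0)=1$.

*Case 1: $R(x_0)>g(x_0)$.* Choose a constant $c$ and a small ball $B\ni x_0$ with $g<ck<R$ on $\overline B$. Then $R_B\ge g$, so $R=R_B$ by minimality. Thus $R$ solves $\mathcal LR=0$ near $x_0$.

*Case 2: $R(x_0)=g(x_0)$.* This common value is positive. Given $\varepsilon\in(0,1)$, choose a small ball $B\ni x_0$ with
$$(1-\varepsilon)g(x_0)k\le g\le(1+\varepsilon)g(x_0)k\quad\text{on }\overline B.$$
Then $\frac{1+\varepsilon}{1-\varepsilon}R_B$ majorises $g$, and hence $R$. Since $R_B$ is continuous at $x_0$,
$$\limsup_{x\to x_0}R(x)\le\frac{1+\varepsilon}{1-\varepsilon}\,R(x_0).$$

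So $R$ is finite and continuous, and it solves (VI) by (F3). By (S1), $R\ge Vg$. Hence $Vg=R$, which proves (S4).

### 5.3 Completion of the proof

By (S1) and (S2), nonnegative solutions of $\mathcal Lh=0$ belong to $\mathcal H$. The converse is (S3).

*(VI) implies (2.1).* Let $w\not\equiv0$ solve (VI), and let $x\in D_n$; the other cases are trivial. By (S1), the right side of (2.1) is at most $w(x)$. Let $\sigma$ be the entrance time of the closed set $\{w=\bar f\}$. By (S1) and (S2),
$$w(x)=\mathbb E_x\big[\bar f[\sigma]1_{\{\sigma<T_n\}}+w[T_n]1_{\{\sigma\ge T_n\}}\big]. \tag{5.5}$$
This proves (2.1) when $f$ is usc. For Borel $f$ in Class A, there are two cases.

- If $w(x)>\bar f(x)$, then $\sigma\wedge T_n$ is the exit time of an interval. Approximate each endpoint $c$ that lies in $D_n$ by points $c_j$ with $f(c_j)\to\bar f(c)$. By (5.3), the resulting payoffs converge to $w(x)$.
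- If $w(x)=\bar f(x)$, stop on hitting $x_j$, where $x_j\to x$ and $f(x_j)\to\bar f(x)$. By (5.3), the coefficient of $f(x_j)$ in the payoff tends to $1$.

*(2.1) implies (VI).* By Theorem 1(a), $w=h+u$ with $h\in\mathcal H$ and $u=V((f-h)^+)$. The function $h$ is continuous, so (S4) applies to $u$. If $u=0$, then $w=h\ge\bar f$ solves (VI). Otherwise $u>0$, so
$$\{w>\bar f\}=\{u>(\bar f-h)^+\},$$
and again $w$ solves (VI).

For $h\ne0$, (S1) and (3.2) show that $(w/h)(X_{t\wedge T_n})$ is a continuous nonnegative $\mathbb P_x^h$-supermartingale. The upcrossing inequality holds uniformly in $n$. So $(w/h)(X_t)$ converges as $t\uparrow\zeta$. The same argument applies to any supersolution in place of $w$.

Finally, let $f$ be usc. Equation (5.5) says that $J_n=v(x)$ for $\tau_*$, so (4.4) gives (2.3).

Suppose that some $\tau$ is optimal and $h_f\ne0$. Then
$$v(x)=\mathbb E_xf[\tau]\le\mathbb E_xv[\tau]\le v(x).$$
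Hence $v(X_\tau)=f(X_\tau)$ on $\{\tau<\zeta\}$, almost surely under $\mathbb P_x$. By (3.2), the same holds under $\mathbb P_x^{h_f}$. By Theorem 1(e), $\tau_*\le\tau<\zeta$ almost surely under $\mathbb P_x^{h_f}$. So (2.3) vanishes. ∎

## 6. Dimension one

**Proof of Corollary 3.** Case 1 follows from (S4) and (5.4). Otherwise, take a positive solution $k$, and let $s$ be as in (5.1). The general solution is $k(c_1+c_2s)$.

If $s(E)=\mathbb R$, then $\mathcal H=\mathbb R_+k$. A nonnegative concave function on $\mathbb R$ is constant, so every supersolution is a multiple of $k$. With (S1) and (S4), this gives case 2.

If $s(E)\ne\mathbb R$, then $\mathcal H$ has two extreme rays, spanned by functions $\varphi,\psi$ as stated. We may now take $k=\varphi+\psi$. Up to an affine map, $s=\psi/k$, with range $(0,1)$. A finite nonnegative concave function on $(0,1)$ is bounded and has limits at both ends. This gives the finiteness criterion. It also shows that $c=\lim_\alpha w/\varphi$ and $c'=\lim_\beta w/\psi$ exist for each solution $w$.

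Under $\mathbb P_x^\psi$, the process $(\varphi/\psi)(X_t)$ has a finite limit, while $X$ leaves every compact set. So $X_t\to\beta$. Likewise, $X_t\to\alpha$ under $\mathbb P_x^\varphi$. The paths are continuous, so they visit every point near the limiting endpoint. Lemma 7 and (4.3) therefore give
$$\operatorname{Tr}w=c\varphi+c'\psi,\qquad h_f=\ell_\alpha\varphi+\ell_\beta\psi.$$
The bijection now follows from Theorem 1(a).

For the last assertion, use (2.3) and
$$h_f(x)\,\mathbb P_x^{h_f}=\ell_\alpha\varphi(x)\,\mathbb P_x^\varphi+\ell_\beta\psi(x)\,\mathbb P_x^\psi.$$
Under $\mathbb P_x^\psi$, the path hits every point of $[x,\beta)$. It hits a given $y<x$ with probability $(\varphi/\psi)(x)/(\varphi/\psi)(y)<1$. The symmetric statement holds under $\mathbb P_x^\varphi$, and $\{v=f\}$ is closed. ∎

**Recovering the theorem of [1].** For inaccessible endpoints, (I)–(IV) are contained in case 3. Allowing larger filtrations, as [1] does, leaves $v$ unchanged, because (S1) holds for every weak solution.

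If absorbing endpoints carry rewards, put
$$h_0=\frac{f(\alpha)}{\varphi(\alpha+)}\,\varphi+\frac{f(\beta)}{\psi(\beta-)}\,\psi,$$
omitting the terms of inaccessible endpoints. Stopping at $\tau$ or at absorption pays $h_0(x)+\mathbb E_x(f-h_0)[\tau]$. The value is therefore $h_0+V((f-h_0)^+)$.

When finite, this function solves (VI), as in §5.3. By Corollary 3, its ratio to $\varphi$ tends to $\max\{\ell_\alpha,f(\alpha)/\varphi(\alpha+)\}$ at an absorbing $\alpha$, and similarly at $\beta$. These are the boundary conditions of [1]. The hypothesis of (IV) in [1] says that both upper limits vanish for the reward $(f-h_0)^+$.

## 7. Sharpness and an example

**Proof of Theorem 4(a).** We may assume $\mathcal H\ne\{0\}$. By Harnack's inequality, $\mathcal H$ has a compact metrisable base. It is a lattice, with infimum $\operatorname{Tr}(g\wedge h)$. By the Choquet–Meyer theorem [22], $\Delta$ is a Polish space, and
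$$\lambda\mapsto\int_\Delta k\,\lambda(dk)$$
is an order isomorphism from the finite measures on $\Delta$ onto $\mathcal H$. So $g\perp h$ exactly when the representing measures are mutually singular.

If $\Delta$ is countable, no nonzero measure is singular to every point mass, and Theorem 1(d) applies.

If $\Delta$ is uncountable, it contains a Cantor set, and hence uncountably many disjoint Cantor sets. Given countably many finite measures, one of these sets is null for all of them. A nonatomic probability on that set is singular to those measures and to every point mass. By Theorem 1(d), some solution other than $v$ passes all the corresponding tests. ∎

**Proof of Theorem 4(b).** By Liouville's theorem, $\mathcal H$ consists of constants, so $\mathbb P_x^h=\mathbb P_x$. For $n\ge1$, let $B_n$ be the closed unit ball centred at $10^ne_1$. Choose a continuous $f\ge0$ that equals $10^n$ on $B_n$ and vanishes outside the concentric balls of radius $2$.

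A ball of radius $\varrho$ is hit from distance $R>\varrho$ with probability $\varrho/R$. By the Borel–Cantelli lemma and transience, $f(X_t)=0$ for all large $t$, from any starting point.

From a point of $B_m$ with $m\ne n$, the probability of hitting $B_n$ is at most $2\cdot10^{-n}$. So, from the origin, $B_n$ is the first of these balls to be hit with probability at least
$$10^{-n}-\sum_{m\ge1}10^{-m}\cdot2\cdot10^{-n}=\tfrac79\,10^{-n}.$$
Stopping on entering $\bigcup B_n$ gives $v(0)=\infty$. By Theorem 2, $v\equiv\infty$. ∎

**Example: a perpetual basket straddle.** Let $X$ be a nondegenerate $d$-asset Black–Scholes model with interest rate $r>0$ and no dividends. Let $f(x)=|x_1+\dots+x_d-K|$, with $K>0$. Then $v\le K+\sum_ix_i$. By Theorem 1(a), (VI) has infinitely many solutions of linear growth.

The classical criteria do not separate them. All of them satisfy $e^{-rt}w(X_t)\to0$ almost surely. None of them, including $v$, satisfies the transversality condition.

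Each $h_i(x)=x_i$ is harmonic, and $\mathbb P^{h_i}$ is the measure with asset $i$ as numéraire. Under it, $1/X^i_t\to0$ and $X^j_t/X^i_t\to0$ for $j\ne i$, so $f(X_t)/X_t^i\to1$. Since $\operatorname{Tr}1=0$, a solution of linear growth has $\operatorname{Tr}w\le C\sum_ih_i$.

By Theorem 1(c), $v$ is the unique solution of linear growth such that $w(X_t)/X_t^i\to1$ almost surely under $\mathbb P_x^{h_i}$, for all $x$ and $i=1,\dots,d$.
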